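\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumerate,amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\px}[1]{\kk\langle X^{(#1)}\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Universality of multipartite rational functions]
{A short proof of the universality of multipartite rational functions}
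\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA=\px{1}\otimes\cdots\otimes\px{G}$ be a tensor product of free
algebras over a field $\kk$ of characteristic $0$. Klep, Vinnikov and
Vol\v{c}i\v{c} proved that $\cA$ has a universal skew field of fractions, and
that it consists of multipartite rational functions, i.e., of rational
expressions compared through their values on Kronecker products of matrices.
A short and elementary proof of both assertions is given. A rational identity
is carried from matrices to an arbitrary skew field by expanding it in a power
series along the line that joins a matrix point to a point in the skew field.
All $G$ factors are treated at once. Neither free ideal rings, nor PI-theory,
nor Amitsur's theorem on rational identities are used.
\end{abstract}

\maketitle

\section{Introduction}

A noncommutative domain may have no skew field of fractions, or it may have
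many non-isomorphic ones. In Cohn's theory \cite[Section 7.2]{Co2} the
distinguished one, when there is any, is the \emph{universal skew field of
fractions}, which specializes to every skew field that receives a homomorphism
from the ring. The first nontrivial example was the free skew field, which
Amitsur \cite{Ami} obtained from his study of rational identities; see also
\cite{Ber}. Cohn's localization theory then provided universal skew fields of
fractions for firs and, more generally, for Sylvester domains
\cite[Section 7.5]{Co2}.

Tensor products of free algebras are in general not Sylvester domains. Let
$\kk$ be a field of characteristic $0$, let $X^{(1)},\dots,X^{(G)}$ be
disjoint sets of variables, and consider the \emph{multipartite free algebra}
$$\cA=\px{1}\otimes\cdots\otimes\px{G}.$$
The existence of a universal skew field of fractions of $\cA$ is due to Cohn
\cite{Co1} for $G=2$, and to Klep, Vinnikov and Vol\v{c}i\v{c} \cite{KVV} in
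general. The latter authors also described its elements as \emph{multipartite
rational functions}; see Definition \ref{d:mp} below. This description
underlies the algorithms for partially commutative rank in \cite{ACM}. In a
related direction, Jaikin-Zapirain \cite{JZ} used Hughes-free embeddings to
obtain universal skew fields of fractions for the group algebras of
residually (locally indicable and amenable) groups, a class that contains the
direct products of free groups.

Our purpose is to give a simple proof of the theorem of Klep, Vinnikov and
Vol\v{c}i\v{c} \cite[Theorems 1.1 and 4.8, Corollary 4.9]{KVV}.

\begin{thm}\label{t:intro}
For every $G\in\N$ the algebra $\cA$ has a universal skew field of fractions,
namely the skew field $\cU$ of multipartite rational functions.
\end{thm}

The proof in \cite{KVV} is an induction on $G$ whose base case is Amitsur's
theorem. Its inductive step rests on a description of the universal skew field
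of fractions of $D\otimes\kk\langle Z\rangle$ for an arbitrary skew field $D$.
That description draws on generic division algebras, on a theorem about
Noetherian tensor products, on an Eisenstein criterion for skew polynomials,
and on the localization theory of firs and their completions.

We replace the induction and all of these tools by one argument,
Proposition \ref{p:line}. Suppose that an expression $r$ vanishes at all
Kronecker-type points where it is defined, and let $a$ be one of them. Restrict
$r$ to the line
$$(1-t)\,a\otimes 1+t\,I\otimes X$$
and expand it in powers of $t$. The coefficients are matrices over $\cA$. If a
Kronecker-type point is substituted for $X$, then the whole line is of
Kronecker type, and this forces the coefficients to be zero. Now substitute for
$X$ a point $b$ in a skew field. The result is a rational function of $t$ that
is zero, and its value at $t=1$ is $I\otimes r(b)$. Hence $r(b)=0$, and the
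universal property follows from its definition. Beyond basic algebra, the only
fact we quote is that a polynomial ring in one variable over a skew field has
an Ore quotient ring.

Several ingredients have precedents. The construction of $\cU$ is that of
\cite{KVV}. Joining two points by a line is a classical device in the theory of
rational identities \cite{Ber}, and it is applied to polynomials in
\cite[Lemma 4.3]{KVV}. The closest relative of Proposition \ref{p:line} is
\cite[Proposition 4.5]{KVV}, where an expression in one group of variables is
expanded about generic matrices and its coefficients are shown to vanish; there
the conclusion is drawn from Cohn's theory of semifirs. What we add is to
expand along a line that ends at the given point of the skew field, in all
groups of variables simultaneously. Proposition \ref{p:inv} is
\cite[Lemma 3.4]{KVV}. We reprove it by writing down the classical tensor
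product of symbol algebras, which makes the structure theory of generic
matrices unnecessary; explicit cyclic algebras serve a similar purpose in
\cite{IQS}.

Section \ref{sec2} fixes the terminology and treats matrices of a fixed size.
In Section \ref{sec3} we check that $\cU$ is a skew field of fractions of
$\cA$. Universality is proved in Subsections \ref{subsec41} and
\ref{subsec42}. Subsection \ref{subsec43}, which is not needed for
Theorem \ref{t:intro}, recovers the multipartite version of Amitsur's theorem
and removes the assumption on the characteristic.

\section{Preliminaries}\label{sec2}

This section contains the rules for evaluating rational expressions and three
facts about their values on matrices.

\subsection{Notation and conventions}\label{subsec21}

Rings, subrings and homomorphisms are unital. Algebras and tensor products are
over $\kk$ unless another field is indicated. The sets $X^{(i)}$ may be
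infinite, and $X$ denotes their union.

\begin{defn}[{\cite[Section 7.2]{Co2}}]\label{d:univ}
A {\bf skew field of fractions} of a ring $R$ is a skew field $U\supseteq R$
that is generated by $R$. It is {\bf universal} if for each homomorphism
$\varphi$ from $R$ to a skew field $E$ there are a subring
$R\subseteq L\subseteq U$ and a homomorphism $\lambda\colon L\to E$ extending
$\varphi$ whose kernel is the set of non-units of $L$. (In particular, $L$ is a
local ring.)
\end{defn}

For a skew field $E$ and a central indeterminate $t$, the ring $E[t]$ is an Ore
domain. It therefore has a skew field of quotients $E(t)$, and every embedding
of $E[t]$ into a skew field extends to $E(t)$
\cite[Theorem 1.2.9 and Section 2.1]{MR}. Thus $E(t)$ is contained in the skew
field $E((t))$ of Laurent series, and $t\mapsto 1-t$ defines an automorphism of
$E(t)$ fixing $E$.

A {\bf point} in an algebra $R$ is a family $a=(a_x)_{x\in X}$ of elements of
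$R$. Operations on points are performed componentwise. The point $a$ is
{\bf multipartite} if $a_x$ and $a_{x'}$ commute whenever $x$ and $x'$ belong
to different sets $X^{(i)}$. In that case it defines a homomorphism
$\cA\to R$, $f\mapsto f(a)$. The generators of $\cA$ form a multipartite point
in $\cA$, again denoted $X$.

An {\bf expression} is a formal string obtained from elements of $\kk\cup X$ by
finitely many operations $r+s$, $rs$ and $r^{-1}$. It is {\bf defined} at a
point $a$ in $R$ if every element that has to be inverted in the course of
substituting $a$ is a unit of $R$. The resulting value is denoted $r(a)$.

\begin{rem}\label{r:rules}
The following rules hold by induction on the expression $r$.
\begin{enumerate}[\rm(1)]
\item Let $\psi\colon R\to R'$ be a homomorphism of algebras. If $r$ is defined
at $a$, then it is defined at $\psi(a)$, and $r(\psi(a))=\psi(r(a))$.
\item Let $R\subseteq R'$ be algebras, where $R$ is a skew field or a full
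matrix ring over one, and let $a$ be a point in $R$. If $r$ is defined at $a$
in $R'$, then it is defined at $a$ in $R$. Indeed, a non-unit of $R$ is a zero
divisor, so it remains a non-unit in $R'$.
\item Let $w$ be a point in $R[[t]]$ with constant term $w(0)$. If $r$ is
defined at $w(0)$, then it is defined at $w$, and $r(w)$ has constant term
$r(w(0))$. Indeed, a power series whose constant term is a unit is itself a
unit.
\end{enumerate}
We use (1) without further mention.
\end{rem}

Let $\bn=(n_1,\dots,n_G)\in\N^G$ and $N=n_1\cdots n_G$, and let
$K\supseteq\kk$ be a commutative field. The Kronecker product identifies
$\Mat_N(K)$ with $\Mat_{n_1}(K)\otimes_K\cdots\otimes_K\Mat_{n_G}(K)$; let
$\tau_i$ be the inclusion of the $i$th factor. We write $\cT_{\bn}(K)$ for the
set of points $a$ in $\Mat_N(K)$ of the form
$$a_x=\tau_i(p_x),\qquad p_x\in\Mat_{n_i}(K),\quad x\in X^{(i)},\quad
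1\le i\le G.$$
The entries of the matrices $p_x$ are the {\bf coordinates} of $a$. The
elements of the sets $\cT_{\bn}=\cT_{\bn}(\kk)$ are called {\bf tensor points}.
Clearly they are multipartite.

For $\bn,\bfm\in\N^G$ put $\bn\bfm=(n_1m_1,\dots,n_Gm_G)$. Reordering the
factors, we identify the algebras
$$\Big(\bigotimes_i\Mat_{n_i}(\kk)\Big)\otimes
\Big(\bigotimes_i\Mat_{m_i}(\kk)\Big)
=\bigotimes_i\big(\Mat_{n_i}(\kk)\otimes\Mat_{m_i}(\kk)\big)
=\bigotimes_i\Mat_{n_im_i}(\kk),$$
and likewise over $K$. Then $\tau_i(p)\otimes I=\tau_i(p\otimes I)$ and
$I\otimes\tau_i(p')=\tau_i(I\otimes p')$, so
\begin{equation}\label{e:span}
\alpha\,a\otimes I+\beta\,I\otimes c\in\cT_{\bn\bfm}(K)
\qquad\text{for all } a\in\cT_{\bn},\ c\in\cT_{\bfm},\ \alpha,\beta\in K.
\end{equation}

The next lemma is standard; see \cite{Wor} for a quantitative version.

\begin{lem}\label{l:sep}
For every nonzero $f\in\cA$ there is a tensor point $c$ with $f(c)\neq0$.
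\end{lem}

\begin{proof}
Let $V_i\subseteq\px{i}$ be the span of the words of length at most $\deg f$ in
those variables of $X^{(i)}$ that occur in $f$. The remaining words span an
ideal, so we may regard $V_i$ as a finite-dimensional quotient algebra of
$\px{i}$. Let $x\in X^{(i)}$ act on $V_1\otimes\cdots\otimes V_G$ by left
multiplication in the $i$th factor. This is a tensor point $c$, and $f(c)$
sends $1\otimes\cdots\otimes1$ to $f\neq0$.
\end{proof}

\subsection{Matrices of a fixed size}\label{subsec22}

Throughout this subsection $\bn\in\N^G$ is fixed.

\begin{lem}\label{l:poly}
For every expression $r$ there are a polynomial $q$ and an $N\times N$ matrix
of polynomials $P$ over $\kk$ in the coordinates, with the following property.
For every field $K\supseteq\kk$ and every $a\in\cT_{\bn}(K)$, the expression
$r$ is defined at $a$ if and only if $q(a)\neq0$, and then $r(a)=P(a)/q(a)$.
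Consequently:
\begin{enumerate}[\rm(a)]
\item if $r$ is defined (resp.~defined and nonzero) at a point of
$\cT_{\bn}(K)$, then it is defined (resp.~defined and nonzero) at a point of
$\cT_{\bn}$;
\item if each of two expressions is defined somewhere on $\cT_{\bn}$, then they
are defined at a common point of $\cT_{\bn}$.
\end{enumerate}
\end{lem}

\begin{proof}
For a scalar or a variable take $q=1$. If $(P_j,q_j)$ is a pair for $r_j$, then
$$(q_2P_1+q_1P_2,\ q_1q_2),\qquad (P_1P_2,\ q_1q_2),\qquad
(q_1^2\operatorname{adj}P_1,\ q_1\det P_1)$$
are pairs for $r_1+r_2$, $r_1r_2$ and $r_1^{-1}$, respectively. Since $\kk$ is
infinite, a nonzero polynomial does not vanish on all of $\cT_{\bn}$. Apply
this to $q$ (resp.~to an entry of $qP$) for (a), and to $q_1q_2$ for (b).
\end{proof}

\begin{prop}\label{p:inv}
If an expression $r$ is defined and nonzero at some $a\in\cT_{\bn}$, then
$r^{-1}$ is defined at some point of $\cT_{\bn}$.
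\end{prop}

\begin{proof}
We deform $a$ to a point in a skew field of matrices. Let $F$ be the algebraic
closure of $\kk$ and $\omega_i\in F$ a primitive $n_i$th root of unity. Let
$\delta_i=\diag(1,\omega_i,\dots,\omega_i^{n_i-1})$, and let $\sigma_i$ be the
cyclic shift matrix of size $n_i$. These two matrices commute up to the factor
$\omega_i$, satisfy $\delta_i^{n_i}=\sigma_i^{n_i}=I$, and generate the
$F$-algebra $\Mat_{n_i}(F)$. Take commuting indeterminates $y=(y_1,\dots,y_G)$
and $z=(z_1,\dots,z_G)$, and let $B\subseteq\Mat_N(F[y,z])$ be the $F$-algebra
generated by
$$u_i=y_i\,\tau_i(\delta_i),\qquad v_i=z_i\,\tau_i(\sigma_i),\qquad
1\le i\le G.$$

Any two generators commute up to a nonzero scalar, so $B$ is spanned by the
ordered products $u^\mu v^\nu$. Such a product is the monomial $y^\mu z^\nu$
times an invertible matrix over $F$. Hence every nonzero element of $B$, viewed
as a polynomial in $y,z$ with matrix coefficients, has an invertible leading
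coefficient in the lexicographic order. Therefore $B$ is a domain. It is a
finitely generated module over its central subring
$Z=F[y_i^{n_i},z_i^{n_i}\colon 1\le i\le G]$. It follows that
$$D=(Z\setminus\{0\})^{-1}B\subseteq\Mat_N(K),\qquad K=F(y,z),$$
is a domain of finite dimension over the field of fractions of $Z$, and thus a
skew field.

For $x\in X^{(i)}$ write $a_x=f_x(\tau_i(\delta_i),\tau_i(\sigma_i))$ with a
noncommutative polynomial $f_x$ over $F$, and set $\tilde a_x=f_x(u_i,v_i)$.
Then $\tilde a\in\cT_{\bn}(K)$ is a point in $D$. Its coordinates are
polynomials in $y,z$, which turn into the coordinates of $a$ when all $y_i$ and
$z_i$ are set to $1$. With $P$ and $q$ as in Lemma \ref{l:poly} we have
$(qP)(a)\neq0$, and hence $(qP)(\tilde a)\neq0$. So $r$ is defined and nonzero
at $\tilde a$, and $r(\tilde a)\in D$ by Remark \ref{r:rules}(2). Thus $r^{-1}$
is defined at $\tilde a$, and Lemma \ref{l:poly}(a) completes the proof.
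\end{proof}

\section{The skew field of multipartite rational functions}\label{sec3}

We now let the sizes vary and carry out the construction of
\cite[Section 3]{KVV}.

\begin{defn}\label{d:mp}
An expression is {\bf nondegenerate} if it is defined at some tensor point. For
nondegenerate $r$ and $s$ we write $r\sim s$ if $r(a)=s(a)$ at every tensor
point $a$ where both are defined. The classes $[r]$ of this relation are the
{\bf multipartite rational functions}, and $\cU$ denotes the set of all of
them.
\end{defn}

\begin{thm}\label{t:div}
The relation $\sim$ is an equivalence relation. With the operations induced
from expressions, $\cU$ is a skew field of fractions of $\cA$.
\end{thm}

\begin{proof}
If $r$ is defined at $a\in\cT_{\bn}$ and $s$ at $c\in\cT_{\bfm}$, then they are
defined at the points $a\otimes I$ and $I\otimes c$ of $\cT_{\bn\bfm}$,
respectively. By Lemma \ref{l:poly}(b), any two nondegenerate expressions are
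therefore defined at a common tensor point. In particular, their sum and
product are nondegenerate.

Clearly $\sim$ is reflexive and symmetric. Suppose that $r_1\sim r_2\sim r_3$
but $r_1\not\sim r_3$. Then $(r_1-r_3)^{-1}$ is nondegenerate by
Proposition \ref{p:inv}. At a tensor point $a$ where both it and $r_2$ are
defined we get $r_1(a)=r_2(a)=r_3(a)$, which is absurd. So $\sim$ is
transitive.

The relation is compatible with sums and products by its definition, and the
algebra axioms hold in $\cU$ because they hold at each point. If $[r]\neq0$,
then $r^{-1}$ is nondegenerate by Proposition \ref{p:inv}, and $[r^{-1}]$ is
the inverse of $[r]$. Hence $\cU$ is a skew field. The classes of the variables
form a multipartite point in $\cU$, and the resulting homomorphism $\cA\to\cU$
is injective by Lemma \ref{l:sep}. Its image generates $\cU$ as a skew field,
because all subexpressions of a nondegenerate expression are nondegenerate.
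\end{proof}

\section{The universal property of \texorpdfstring{$\cU$}{U}}\label{sec4}

In Subsection \ref{subsec41} we show that the identities of $\cU$ remain valid
at multipartite points in skew fields. Theorem \ref{t:intro} is deduced from
this in Subsection \ref{subsec42}.

\subsection{Rational expressions along a line}\label{subsec41}

Only the case $d=1$ of the next statement is needed for universality.

\begin{prop}\label{p:line}
Let $E$ be a skew field with $\kk$ in its center, and let $b$ be a multipartite
point in $\Mat_d(E)$. If a nondegenerate expression $r$ satisfies $r\sim0$ and
is defined at $b$, then $r(b)=0$.
\end{prop}

\begin{proof}
Choose a tensor point $a\in\cT_{\bn}$ at which $r$ is defined. For a
multipartite point $c$ in an algebra $R$ consider the point
$$\ell_c=(1-t)\,a\otimes1+t\,I\otimes c
\qquad\text{in}\qquad \big(\Mat_N(\kk)\otimes R\big)[[t]]=\Mat_N(R)[[t]].$$
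Its constant term is $a\otimes1$, so $r$ is defined at $\ell_c$ by
Remark \ref{r:rules}(3). In particular, for the point $X$ in $\cA$ we obtain a
series $r(\ell_X)=\sum_{h\ge0}S_ht^h$ with $S_h\in\Mat_N(\cA)$. The
homomorphism $f\mapsto f(c)$, applied to the entries of all coefficients, sends
$\ell_X$ to $\ell_c$. Hence
\begin{equation}\label{e:series}
r(\ell_c)=\sum_{h\ge0}S_h(c)\,t^h
\qquad\text{for every multipartite point } c.
\end{equation}

First let $c\in\cT_{\bfm}$ be a tensor point. By \eqref{e:span} we have
$\ell_c\in\cT_{\bn\bfm}(K)$ for $K=\kk((t))$. Since $r\sim0$,
Lemma \ref{l:poly}(a) gives $r(\ell_c)=0$. By \eqref{e:series} the entries of
each $S_h$ thus vanish at all tensor points, so $S_h=0$ for all $h$ by
Lemma \ref{l:sep}.

Now take $c=b$ in \eqref{e:series}. It shows that $r$ is defined and zero at
$\ell_b$ in $\Mat_{Nd}\big(E((t))\big)$. The entries of $\ell_b$ lie in $E[t]$,
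so the same is true in $\Mat_{Nd}\big(E(t)\big)$ by Remark \ref{r:rules}(2).
Applying the automorphism $t\mapsto1-t$ of $E(t)$, we find that $r$ is defined
and zero at
$$w=t\,a\otimes1+(1-t)\,I\otimes b$$
in $\Mat_{Nd}\big(E(t)\big)$, and hence in $\Mat_{Nd}\big(E((t))\big)$. On the
other hand, $r$ is defined at $w(0)=I\otimes b$. By Remark \ref{r:rules}(3),
$r(w)$ is a power series with constant term $I\otimes r(b)$. Therefore
$r(b)=0$.
\end{proof}

\subsection{Main theorem}\label{subsec42}

It remains to read off the specialization.

\begin{proof}[Proof of Theorem \ref{t:intro}]
By Theorem \ref{t:div}, $\cU$ is a skew field of fractions of $\cA$. Let
$\varphi\colon\cA\to E$ be a ring homomorphism to a skew field. The centralizer
of $\varphi(\kk)$ is a skew subfield containing $\varphi(\cA)$. After replacing
$E$ by it, we may assume that $\kk$ is central in $E$ and $\varphi$ is
$\kk$-linear. Then $b=\varphi(X)$ is a multipartite point in $E$. Put
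$$L=\{[r]\colon r\text{ is nondegenerate and defined at }b\},\qquad
\lambda([r])=r(b).$$
The set $L$ is a subring of $\cU$ containing $\cA$. If $r\sim s$ and both are
defined at $b$, then $r(b)=s(b)$ by Proposition \ref{p:line} applied to $r-s$.
So $\lambda\colon L\to E$ is well defined, and it is clearly a homomorphism
extending $\varphi$.

No unit of $L$ lies in $\ker\lambda$. Conversely, let $r$ be nondegenerate and
defined at $b$, with $r(b)\neq0$. Then $[r]\neq0$, so $r^{-1}$ is nondegenerate
by Proposition \ref{p:inv}. It is also defined at $b$, and therefore
$[r]^{-1}=[r^{-1}]\in L$. Thus $\ker\lambda$ is the set of non-units of $L$, as
required in Definition \ref{d:univ}.
\end{proof}

\subsection{Rational identities and other ground fields}\label{subsec43}

The same two propositions yield the multipartite version of Amitsur's theorem
\cite[Theorem 4.12]{KVV}.

\begin{cor}\label{c:ami}
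For an expression $r$ the following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $r$ has a nonzero value at a tensor point;
\item $r$ has a nonzero value at a multipartite point in some $\Mat_d(\kk)$;
\item $r$ has a nonzero value at a multipartite point in some skew field with
$\kk$ in its center.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (i) implies (ii) trivially, and it implies (iii) by means of the
point $\tilde a$ from the proof of Proposition \ref{p:inv}. Conversely, let $b$
be a point as in (ii) or (iii). By induction, every expression defined at $b$
is nondegenerate. Indeed, sums and products preserve nondegeneracy; and if $s$
is nondegenerate and $s(b)$ is invertible, then $s\not\sim0$ by
Proposition \ref{p:line}, so $s^{-1}$ is nondegenerate by
Proposition \ref{p:inv}. Hence $r$ is nondegenerate, and $r\not\sim0$ by
Proposition \ref{p:line}.
\end{proof}

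\begin{prop}\label{p:char}
Theorem \ref{t:intro} holds over every infinite field $\kk$, and $\cA$ has a
universal skew field of fractions over every field $\kk$.
\end{prop}

\begin{proof}
Let $\kk$ be infinite. The characteristic was used only for the roots of unity
in the proof of Proposition \ref{p:inv}, which we modify as follows. Replace
$y_i$ by $n_i$ indeterminates $y_{ij}$, and let
$\delta_{i1},\dots,\delta_{in_i}$ be the conjugates of
$\delta_{i1}=\diag(y_{i1},\dots,y_{in_i})$ under the powers of $\sigma_i$. Let
$C$ be the $F$-algebra generated by all the diagonal matrices
$\tau_i(\delta_{ij})$, and let $B=\sum_\nu Cv^\nu$ be the algebra generated by
$C$ and the $v_i$. In any given diagonal position, the entries of the matrices
$\tau_i(\delta_{ij})$ are distinct indeterminates. So the nonzero elements of
$C$ have nonzero determinant, and leading coefficients with respect to $z$ show
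that $B$ is a domain. It is a finitely generated module over the central
$F$-subalgebra $Z$ generated by the $z_i^{n_i}$ and the coefficients of the
polynomials $\prod_j(T-\tau_i(\delta_{ij}))=\prod_j(T-y_{ij})I$. Finally,
$\delta_{i1}$ and $z_i\sigma_i$ specialize to $\diag(1,0,\dots,0)$ and
$\sigma_i$, which generate $\Mat_{n_i}(F)$. So $a$ deforms to a point
$\tilde a$ in $B$, and the rest of the proof is unchanged.

If $\kk$ is finite, let $\theta$ be an indeterminate, and let $U$ be the skew
subfield generated by $\cA$ in the universal skew field of fractions of
$\kk(\theta)\otimes\cA$. A homomorphism $\varphi\colon\cA\to E$, where we may
again assume that $\kk$ is central in $E$, extends to
$\kk(\theta)\otimes\cA\to E(\theta)$, and then to some
$\lambda\colon L\to E(\theta)$ as in Definition \ref{d:univ}. The subring
$U\cap\lambda^{-1}(E)$ contains $\cA$, and it contains the inverse of each of
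its elements outside $\ker\lambda$. The restriction of $\lambda$ to this
subring is the required extension of $\varphi$.
\end{proof}

\end{document}
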